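\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\de}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Db}{\overline{D}}
\newcommand{\mn}{\sqrt{-1}}
\newcommand{\ve}{\epsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ph}{e^{-\sqrt{-1}\hat\theta}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A four-point inequality]{A four-point inequality on the space of almost calibrated $(1,1)$ forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

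\begin{document}

\begin{abstract}
Chu, Collins and Lee proved that the space $\cH$ of almost calibrated $(1,1)$ forms has non-positive sectional curvature and that, in hypercritical phase, it is a metric space with $C^{1,1}$ weak geodesics and a ${\rm CAT}(0)$ completion. We give short proofs of all of these results. The geometric statements come from the positivity of one closed $(n,n)$ form on the product of the manifold with an annulus. It gives the sign of the curvature without a calculation of the curvature tensor, and it integrates to a four-point inequality containing both the distance formula and the ${\rm CAT}(0)$ inequality. The $C^{1,1}$ estimate comes from the uniform ellipticity of the linearized equation in the spatial directions.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of dimension $n$, and $\alpha$ is a closed real $(1,1)$ form for which $\int_X(\omega+\mn\alpha)^n$ is non-zero, with argument $\hat\theta$. For a smooth real function $\phi$ we put $\alpha_\phi=\alpha+\mn\de\dbar\phi$ and $\Omega_\phi=\omega+\mn\alpha_\phi$, and define real forms $\mu_\phi,\nu_\phi$ by
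\[
\ph\,\Omega_\phi^n=\mu_\phi+\mn\,\nu_\phi .
\]
The deformed Hermitian-Yang-Mills equation of mirror symmetry asks that $\nu_\phi=0$ and $\mu_\phi>0$. Guided by Solomon's work on positive Lagrangians \cite{Sol}, Collins-Yau \cite{CY} treated it as a variational problem on the following space, which we assume to be non-empty.

\begin{definition}
The space of \emph{almost calibrated} $(1,1)$ forms and its Riemannian metric are
\[
\cH=\{\phi\in C^\infty(X)~|~\mu_\phi>0\},\qquad
\langle\psi_1,\psi_2\rangle_\phi=\int_X\psi_1\psi_2\,\mu_\phi .
\]
\end{definition}

Let $d(\phi_0,\phi_1)$ be the infimum of the lengths of smooth paths in $\cH$ from $\phi_0$ to $\phi_1$. When $[\alpha]$ has hypercritical phase, Collins-Yau joined any two points of $\cH$ by smooth $\ve$-geodesics, which converge to a weak geodesic as $\ve\to0$; these terms are recalled in Section~\ref{sec:back}. Starting from this, Chu-Collins-Lee \cite{CCL} proved four theorems on the geometry of $\cH$. Our aim is to give simpler proofs of all four. The first concerns the distance.

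\begin{theorem}\label{thm:metric}
If $[\alpha]$ has hypercritical phase, then $d$ is a metric on $\cH$, and the $\ve$-geodesics $u^\ve$ from $\phi_0$ to $\phi_1$ satisfy
\[
\lim_{\ve\to0}{\rm length}(u^\ve)=d(\phi_0,\phi_1).
\]
With respect to the $C^2$ norm, $d^2$ is differentiable on $\cH\times\cH$ and has a locally Lipschitz differential. In particular $d$ is $C^1$ off the diagonal.
\end{theorem}

The Lipschitz statement is slightly more than is asserted in \cite{CCL}. The second theorem, whose mirror counterpart is due to Solomon \cite{Sol14}, needs no condition on the phase.

\begin{theorem}\label{thm:curv}
The Riemannian metric on $\cH$ has a Levi-Civita connection, whose curvature satisfies $\langle R(\psi,\eta)\eta,\psi\rangle_\phi\leq0$ for all $\phi\in\cH$ and $\psi,\eta\in C^\infty(X)$.
\end{theorem}

The third is the corresponding global statement.

\begin{theorem}\label{thm:cat}
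If $[\alpha]$ has hypercritical phase, then the completion $(\widetilde\cH,\tilde d)$ of $(\cH,d)$ is a ${\rm CAT}(0)$ space.
\end{theorem}

The last concerns regularity. It cannot be improved to $C^2$, by examples in \cite{CCL} based on work of Darvas-Lempert \cite{DL}.

\begin{theorem}\label{thm:c11}
If $[\alpha]$ has hypercritical phase, then the weak geodesic between any two points of $\cH$ belongs to $C^{1,1}(X\times[0,1])$.
\end{theorem}

In \cite{CCL} the first three theorems have separate proofs. The distance is handled by the method of Chen \cite{Chen}, and the curvature tensor is computed and then estimated in coordinates. The ${\rm CAT}(0)$ inequality is obtained as in Calabi-Chen \cite{CC}, from the curvature, a further calculation of the error terms, and two nested families of approximate geodesics. Here all three come from the inequality
\begin{equation}\label{eq:jac}
\tfrac12\,\de_t^2\|\de_su\|^2\geq\|\nabla_t\de_su\|^2
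\end{equation}
for a family $t\mapsto u(s,t)$ of $\ve$-geodesics, which we prove directly by completing a square. Its version with $\ve=0$ is Theorem~\ref{thm:curv}. Its integral is a four-point inequality, which gives the distance formula when three of the points coincide and the ${\rm CAT}(0)$ inequality when two do. For Theorem~\ref{thm:c11}, a bound for the linearized operator on spatial covectors replaces the analysis of third order terms and the comparison of frames in \cite{CCL}.

No result of \cite{CCL} is used. Beyond textbook material we quote a convexity lemma of Yuan and the theorem of Collins-Yau, which is also the starting point of \cite{CCL} and supplies the objects named in Theorems~\ref{thm:metric} and \ref{thm:c11}. We need its estimates only for fixed endpoints.

Several ingredients have earlier sources. In the space of K\"ahler metrics, \eqref{eq:jac} goes back to \cite{CC}; in our setting it occurs in \cite[Section 5]{CCL} as a consequence of the curvature calculation. Chen-Cheng \cite[Appendix]{ChCh} and Lempert \cite{Lem} used families of $\ve$-geodesics with both ends moving to prove convexity of distances and actions. What we add to that argument is to keep the right side of \eqref{eq:jac}, which records the difference of the speeds. The resulting inequality is a known property of ${\rm CAT}(0)$ spaces, coming from Reshetnyak's quadrilateral comparison \cite[Section 2.1]{KS}. Computing second derivatives by fibre integration is standard in K\"ahler geometry; see for instance \cite{BB}. Passing from a complex Hessian bound to $C^{1,1}$ geodesics follows Chu-Tosatti-Weinkove \cite{CTW}, and our test function is of a classical type (compare \cite[Section 5]{GL}). For $L^p$ distances on $\cH$ see \cite{CL}, and for recent analogues of the length formula for other equations see \cite{CGN,GJWX}.

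Section~\ref{sec:back} fixes notation and collects elementary facts about $\ve$-geodesics. Section~\ref{sec:metric} proves \eqref{eq:jac}, the four-point inequality and Theorem~\ref{thm:metric}. Theorems~\ref{thm:curv} and \ref{thm:cat} are deduced in Sections~\ref{sec:curv} and \ref{sec:cat}. Section~\ref{sec:c11}, which depends only on Section~\ref{sec:back}, proves Theorem~\ref{thm:c11}.

\section{Background}\label{sec:back}

\subsection{The phase operator}
For a Hermitian matrix $A$ let $\Theta(A)=\tr\arctan A$. Its differential at $A$ is $B\mapsto\tr((I+A^2)^{-1}B)$. Write $\Theta_\omega(\alpha_\phi)=\Theta(\omega^{-1}\alpha_\phi)$; this is an argument of $\Omega_\phi^n/\omega^n$. Thus each $\phi\in\cH$ satisfies $|\Theta_\omega(\alpha_\phi)-\hat\theta|<\frac\pi2$ for some real lift of $\hat\theta$. Comparing two potentials at the extrema of their difference shows that the lift is independent of $\phi$, and we fix it from now on.

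\begin{definition}
The phase of $[\alpha]$ is \emph{hypercritical} if $(n-1)\frac\pi2<\hat\theta<n\frac\pi2$.
\end{definition}

\begin{lemma}[Yuan {\cite[Lemma 2.1]{Yuan}}]\label{lem:yuan}
If $c\geq(m-2)\frac\pi2$, then the Hermitian $m\times m$ matrices $A$ with $\Theta(A)\geq c$ form a convex set.
\end{lemma}

Yuan's statement is for vectors of eigenvalues. It passes to matrices because the diagonal of a Hermitian matrix is a convex combination of permutations of its eigenvalues; see also \cite[Lemma 3.1]{CY}. In hypercritical phase $\cH=\{\phi~|~\Theta_\omega(\alpha_\phi)>\hat\theta-\frac\pi2\}$, so $\cH$ is convex.

\subsection{The Levi-Civita connection}
The form $S_\phi=n\Im(\ph\Omega_\phi^{n-1})$ is real and closed. For $\phi\in\cH$ define a symmetric bilinear map $\Gamma_\phi$, and a covariant derivative along paths $u(t)$ in $\cH$, by
\[
\Gamma_\phi(\psi,\eta)\,\mu_\phi=\Re(\mn\de\psi\wedge\dbar\eta)\wedge S_\phi,\qquad
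\nabla_t\psi=\dot\psi+\Gamma_u(\psi,\dot u).
\]
Since $\de_t\mu_u=-\mn\de\dbar\dot u\wedge S_u$, Stokes' theorem gives $\de_t\int_Xf\mu_u=\int_X(\nabla_tf)\mu_u$. As $\nabla_t$ obeys the Leibniz rule, taking $f=\psi_1\psi_2$ shows that $\nabla$ preserves the metric. The symmetry of $\Gamma$ gives $\nabla_t\de_su=\nabla_s\de_tu$. So $\nabla$ is the Levi-Civita connection, in every phase.

\subsection{$\ve$-geodesics}
Let $z_0$ be a complex variable, and put $t=z_0+\bar z_0$ and $\sigma=\mn dz_0\wedge d\bar z_0$. We view a path $u(t)$ in $\cH$ as a function on
\[
\cX=X\times\big(\{0\leq t\leq1\}/\pi\mn\,\mathbb Z\big),
\]
and write $D,\Db$ for the Dolbeault operators of $\cX$. Given a smooth function $\kappa(t)\geq0$, consider the closed forms
\[
\hat\omega=\omega+\kappa\sigma,\qquad \hat\alpha_u=\alpha+\mn D\Db u,\qquad \hat\Omega=\hat\omega+\mn\hat\alpha_u .
\]
With $\beta=\mn(dz_0\wedge\dbar\dot u+\de\dot u\wedge d\bar z_0)$ we have
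\begin{equation}\label{eq:split}
\hat\Omega=\Omega_u+\mn\beta+(\kappa+\mn\ddot u)\sigma,\qquad
\beta^2=-2\sigma\wedge\mn\de\dot u\wedge\dbar\dot u .
\end{equation}
The binomial formula then gives
\begin{equation}\label{eq:expand}
\Im(\ph\hat\Omega^{n+1})=(n+1)\,\sigma\wedge\big((\nabla_t\dot u)\mu_u+\kappa\nu_u\big).
\end{equation}

For the rest of this section the phase is hypercritical, $0<\ve\leq1$ and $\kappa=4\ve^2e^{-2t}$. In the annulus coordinate $\zeta=e^{-2z_0}$ this means $\kappa\sigma=\ve^2\mn d\zeta\wedge d\bar\zeta$, as in \cite{CY,CCL}. An \emph{$\ve$-geodesic} is a smooth path in $\cH$ with $\Theta_{\hat\omega}(\hat\alpha_u)=\hat\theta$. By \eqref{eq:expand} it satisfies
\begin{equation}\label{eq:geo}
(\nabla_t\dot u)\mu_u+\kappa\nu_u=0 .
\end{equation}

\begin{theorem}[Collins-Yau \cite{CY}]\label{thm:CY}
Any $\phi_0,\phi_1\in\cH$ are joined by a unique $\ve$-geodesic $u^\ve$, and
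\[
|u^\ve|+|\dot u^\ve|+|\de u^\ve|+|\ddot u^\ve|+|\de\dot u^\ve|+|\de\dbar u^\ve|\leq C
\]
on $X\times[0,1]$, with $C$ depending on the endpoints but not on $\ve$. As $\ve\to0$ the $u^\ve$ converge in $C^1$ to a limit $u^0$, called the weak geodesic.
\end{theorem}

The linearized equation is elliptic and has no zeroth order term. Hence the comparison principle holds. By the implicit function theorem, $\ve$-geodesics whose endpoints depend smoothly on a parameter $s$ also depend smoothly on $s$, and $|\de_su|$ attains its maximum at $t=0$ or $t=1$.

\begin{lemma}\label{lem:basic}
There is a constant $K$, depending only on $n$ and $\hat\theta$, with the following properties.
\begin{enumerate}
\item[(i)] Each eigenvalue $\lambda$ of $\omega^{-1}\alpha_\phi$, for $\phi\in\cH$, and of $\hat\omega^{-1}\hat\alpha_u$, for an $\ve$-geodesic $u$, satisfies $\sqrt{1+\lambda^2}\leq\lambda+K$.
\item[(ii)] We have $\int_X|\nu_\phi|\leq\int_X(\alpha+K\omega)^n$ on $\cH$, and $\ddot u\geq-K\kappa$ along $\ve$-geodesics.
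\end{enumerate}
\end{lemma}

\begin{proof}
In both cases of (i), $\arctan\lambda>\hat\theta-n\frac\pi2>-\frac\pi2$. So $\lambda>-\Lambda$ for a fixed $\Lambda>0$, and $K=1+2\Lambda$ works. Multiplying these inequalities gives $|\nu_\phi|\leq(\alpha_\phi+K\omega)^n$. They also give $\hat\alpha_u+K\hat\omega>0$, whose $\sigma$ component is $\ddot u+K\kappa$.
\end{proof}

\begin{lemma}\label{lem:barrier}
Suppose that $|\Theta_\omega(\alpha_{\phi_j})-\hat\theta|\leq\arctan A$ for $j=0,1$, and let $b=\|\phi_1-\phi_0\|_\infty$. Then $|\dot u^\ve(j)|\leq b+2A\ve^2$ for $j=0,1$. If $\phi_0=\phi_1$, then $u^0$ is the constant path.
\end{lemma}

\begin{proof}
Let $f(t)=bt+2A\ve^2t(1-t)$, so that $-\ddot f\geq A\kappa$. The phase of $\phi_0\pm f$ on $\cX$ is $\Theta_\omega(\alpha_{\phi_0})\pm\arctan(\ddot f/\kappa)$. Hence $\phi_0-f$ is a subsolution, $\phi_0+f$ is a supersolution, and $|u^\ve-\phi_0|\leq f$. This proves the last claim and the bound at $t=0$. For $t=1$ use $\phi_1\pm f(1-t)$.
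\end{proof}

\section{Metric structure of $\cH$}\label{sec:metric}

\subsection{An inequality for Jacobi fields}
The next proposition holds in every phase and allows $\kappa$ to vanish.

\begin{proposition}\label{prop:jac}
Let $u(s,t)$ be a smooth family in $\cH$, let $\psi=\de_su$, and let $\kappa(t)\geq0$. If \eqref{eq:geo} holds at $t=t_0$ for every $s$, then at $t=t_0$
\[
\tfrac12\,\de_t^2\|\psi\|^2\geq\|\nabla_t\psi\|^2 .
\]
\end{proposition}

\begin{proof}
Consider the closed $(n,n)$ form $T=\Re(\ph\hat\Omega^n)$. By \eqref{eq:split}, $T=\mu_u-\beta\wedge S_u$ modulo multiples of $\sigma$. Since $D\psi=\dot\psi\,dz_0+\de\psi$, it follows that
\begin{equation}\label{eq:T}
\sigma\wedge T=\sigma\wedge\mu_u,\qquad
\Re(\mn D\psi\wedge d\bar z_0)\wedge T=(\nabla_t\psi)\,\sigma\wedge\mu_u .
\end{equation}

We claim that $T\geq0$ at each point with $t=t_0$. First let $\kappa(t_0)>0$, and diagonalize $\hat\alpha_u$ with respect to $\hat\omega$, with eigenvalues $\lambda_0,\dots,\lambda_n$. By \eqref{eq:expand}, the non-zero number $\rho=\ph\prod_j(1+\mn\lambda_j)$ is real. The form $T$ is diagonal in this frame, with coefficients
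\[
n!\,\Re\frac{\rho}{1+\mn\lambda_j}=\frac{n!\,\rho}{1+\lambda_j^2}.
\]
So $T$ is definite, and it is positive because $\sigma\wedge T>0$. If $\kappa(t_0)=0$, replace the numbers $\kappa$ and $\ddot u$ in \eqref{eq:split} by $\delta>0$ and $\ddot u-\delta\nu_u/\mu_u$. This preserves \eqref{eq:geo} at the point, and letting $\delta\to0$ proves the claim.

Put $\gamma=D\psi-(\nabla_t\psi)\,dz_0$. Expanding $\mn\gamma\wedge\bar\gamma\wedge T\geq0$ with \eqref{eq:T} gives
\[
\mn D\psi\wedge\Db\psi\wedge T\geq(\nabla_t\psi)^2\,\sigma\wedge\mu_u
\]
at $t=t_0$. Differentiating $\Im(\ph\hat\Omega^{n+1})=0$ in $s$ gives $\mn D\Db\psi\wedge T=0$ there. Finally, let $\pi_*$ be integration over $X$. It commutes with $\mn D\Db$, and $\pi_*(\psi^2T)=\|\psi\|^2$. As $T$ is closed, at $t=t_0$ we obtain
\[
\tfrac12\,\de_t^2\|\psi\|^2\,\sigma
=\pi_*\big(\psi\,\mn D\Db\psi\wedge T+\mn D\psi\wedge\Db\psi\wedge T\big)
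\geq\|\nabla_t\psi\|^2\,\sigma .\qedhere
\]
\end{proof}

\subsection{The four-point inequality}
For the rest of this section the phase is hypercritical. The function $d$ is finite since $\cH$ is convex, and it is symmetric and satisfies the triangle inequality since paths can be reversed and concatenated. Moreover $d^2$ is the infimum of the energies $\int_0^1\|\de_s\gamma\|^2ds$ of paths $\gamma$ with the given ends. This follows from the Cauchy-Schwarz inequality and from reparametrizing by a multiple of $\int(\|\de_s\gamma\|^2+\delta)^{1/2}ds$, with $\delta\to0$.

Let $u^\ve$ join $\phi_0$ to $\phi_1$. By \eqref{eq:geo} and Theorem~\ref{thm:CY},
\[
\de_t\|\dot u^\ve\|^2=-2\kappa\int_X\dot u^\ve\,\nu_{u^\ve}=O(\ve^2).
\]
Hence, uniformly in $t$,
\begin{equation}\label{eq:speed}
\lim_{\ve\to0}\|\dot u^\ve(t)\|=\|\dot u^0(0)\|_{\phi_0}=\|\dot u^0(1)\|_{\phi_1}=:\ell(\phi_0,\phi_1).
\end{equation}

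\begin{proposition}\label{prop:four}
Let $u^\ve$ and $v^\ve$ be the $\ve$-geodesics from $\phi_0$ to $\phi_1$ and from $\chi_0$ to $\chi_1$. For $\lambda\in[0,1]$,
\begin{multline*}
\limsup_{\ve\to0}d(u^\ve(\lambda),v^\ve(\lambda))^2+\lambda(1-\lambda)\big(\ell(\phi_0,\phi_1)-\ell(\chi_0,\chi_1)\big)^2\\
\leq(1-\lambda)\,d(\phi_0,\chi_0)^2+\lambda\, d(\phi_1,\chi_1)^2 .
\end{multline*}
\end{proposition}

\begin{proof}
For $j=0,1$ take any smooth path $\gamma_j(s)$ in $\cH$ from $\phi_j$ to $\chi_j$. Let $w(s,\cdot)$ be the $\ve$-geodesic from $\gamma_0(s)$ to $\gamma_1(s)$, and put $E(t)=\int_0^1\|\de_sw\|^2ds$. We have $\nabla_t\de_sw=\nabla_s\dot w$, and the Lipschitz function $s\mapsto\|\dot w\|$ has derivative at most $\|\nabla_s\dot w\|$ in absolute value. So Proposition~\ref{prop:jac} gives
\[
E''(t)\geq2\int_0^1\|\nabla_s\dot w\|^2ds\geq2\big(\|\dot u^\ve(t)\|-\|\dot v^\ve(t)\|\big)^2 .
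\]
With $G(t)=\min\{t(1-\lambda),\lambda(1-t)\}$, integration by parts shows that
\[
E(\lambda)+\int_0^1G\,E''\,dt=(1-\lambda)E(0)+\lambda E(1).
\]
Here $E(\lambda)\geq d(u^\ve(\lambda),v^\ve(\lambda))^2$ and $2\int_0^1G\,dt=\lambda(1-\lambda)$, while $E(j)$ is the energy of $\gamma_j$. Take the infimum over $\gamma_0,\gamma_1$, then let $\ve\to0$ and use \eqref{eq:speed}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:metric}}
Apply Proposition~\ref{prop:four} with $\chi_0=\chi_1=\phi_0$. Since $\ell(\phi_0,\phi_0)=0$ by Lemma~\ref{lem:barrier}, we get
\[
\lambda(1-\lambda)\,\ell(\phi_0,\phi_1)^2\leq\lambda\,d(\phi_0,\phi_1)^2 .
\]
Dividing by $\lambda$ and letting $\lambda\to0$ gives $\ell\leq d$. Conversely $d\leq{\rm length}(u^\ve)\to\ell$ by \eqref{eq:speed}. Thus
\begin{equation}\label{eq:dl}
d(\phi_0,\phi_1)=\ell(\phi_0,\phi_1)=\lim_{\ve\to0}{\rm length}(u^\ve).
\end{equation}
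By Lemma~\ref{lem:basic} (ii), $u^0$ is convex in $t$, so $\dot u^0(0)\leq\phi_1-\phi_0\leq\dot u^0(1)$. If $d(\phi_0,\phi_1)=0$, both outer terms vanish by \eqref{eq:speed}, and $\phi_0=\phi_1$. So $d$ is a metric.

We turn to differentiability. For $0\leq\ve\leq1$, regard $V_j^\ve=\dot u^\ve(j)$ as a function of $(\phi_0,\phi_1)$. Let $\ve>0$. By Lemma~\ref{lem:yuan} with $m=n+1$, a convex combination of $\ve$-geodesics is a subsolution, so it lies below the $\ve$-geodesic with the same endpoints. Therefore, at each point of $X$, $V_0^\ve$ is a concave and $V_1^\ve$ a convex function of $(\phi_0,\phi_1)$. By Lemma~\ref{lem:barrier} they are bounded on small $C^2$ balls, uniformly in $\ve$ and in the point of $X$. A convex function bounded in absolute value by $M$ on a ball of radius $2r$ is $2M/r$-Lipschitz on the concentric ball of radius $r$. Letting $\ve\to0$, we find that $V_j^0:\cH\times\cH\to C^0(X)$ is locally Lipschitz for the $C^2$ norm.

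Now let $\phi_0(s),\phi_1(s)$ be smooth paths in $\cH$, and let $w(s,\cdot)$ be the $\ve$-geodesics between them. By \eqref{eq:geo},
\[
\tfrac12\,\de_s\|\dot w\|^2=\langle\nabla_t\de_sw,\dot w\rangle=\de_t\langle\de_sw,\dot w\rangle+\kappa\int_X(\de_sw)\,\nu_w .
\]
The last term is $O(\ve^2)$ uniformly in $(s,t)$, by Lemma~\ref{lem:basic} (ii) and the maximum principle for $\de_sw$. Integrate over $[s_0,s_1]\times[0,1]$ and let $\ve\to0$, using \eqref{eq:speed} and \eqref{eq:dl} on the left and dominated convergence on the right. The result is the integrated form of
\begin{equation}\label{eq:der}
\frac12\frac{d}{ds}\,d(\phi_0,\phi_1)^2=\langle\de_s\phi_1,V_1^0\rangle_{\phi_1}-\langle\de_s\phi_0,V_0^0\rangle_{\phi_0},
\end{equation}
and the right side is continuous in $s$, so \eqref{eq:der} holds. As a linear functional of $(\de_s\phi_0,\de_s\phi_1)$, the right side is bounded on $C^0(X)^2$, and it is locally Lipschitz in $(\phi_0,\phi_1)$ for the $C^2$ norm. Integrating along segments shows that it is the differential of $\frac12d^2$. \qed

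\section{Sectional curvature}\label{sec:curv}

\begin{proof}[Proof of Theorem \ref{thm:curv}]
The connection was constructed in Section~\ref{sec:back}. Its curvature is defined by $R(\de_su,\de_tu)=\nabla_s\nabla_t-\nabla_t\nabla_s$. This is a tensor, by the usual formula in terms of $\Gamma$ and its first variation. Given $\phi,\psi,\eta$, define for small $s$ and $t$
\[
u(s,t)=\phi+s\psi+t\eta-\tfrac12t^2\,\Gamma_{\phi+s\psi}(\eta,\eta).
\]
Then $\nabla_t\dot u=0$ at $t=0$ for every $s$. Hence at $s=t=0$,
\[
\nabla_t\nabla_t\de_su=\nabla_t\nabla_s\dot u=-R(\psi,\eta)\eta ,
\]
and Proposition~\ref{prop:jac} with $\kappa=0$ gives
\[
-\langle R(\psi,\eta)\eta,\psi\rangle=\tfrac12\,\de_t^2\|\de_su\|^2-\|\nabla_t\de_su\|^2\geq0 .\qedhere
\]
\end{proof}

\section{Completion of $(\cH,d)$}\label{sec:cat}

\begin{proof}[Proof of Theorem \ref{thm:cat}]
The mass $\int_X\mu_\phi$ is independent of $\phi$, so line segments give $d(\phi,\chi)\leq C\|\phi-\chi\|_\infty$. The $\ve$-geodesics from $P$ to $Q$ converge uniformly, and hence $u^\ve(\lambda)$ has a limit $m_\lambda(P,Q)\in\widetilde\cH$. By \eqref{eq:speed} and \eqref{eq:dl},
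\begin{equation}\label{eq:m}
m_0=P,\qquad m_1=Q,\qquad \tilde d(m_a,m_b)\leq|a-b|\,\tilde d(P,Q).
\end{equation}
Proposition~\ref{prop:four} now reads
\begin{multline}\label{eq:quad}
\tilde d\big(m_\lambda(P,Q),m_\lambda(P',Q')\big)^2\leq(1-\lambda)\,\tilde d(P,P')^2+\lambda\,\tilde d(Q,Q')^2\\
-\lambda(1-\lambda)\big(\tilde d(P,Q)-\tilde d(P',Q')\big)^2 .
\end{multline}
In particular $m_\lambda$ is Lipschitz. It therefore extends to $\widetilde\cH\times\widetilde\cH$, where \eqref{eq:m} and \eqref{eq:quad} still hold. By \eqref{eq:m} and the triangle inequality, $\lambda\mapsto m_\lambda(P,Q)$ is a constant speed minimizing geodesic from $P$ to $Q$. Taking $P'=Q'=Z$ in \eqref{eq:quad} gives, for every $Z\in\widetilde\cH$,
\[
\tilde d(m_\lambda(P,Q),Z)^2\leq(1-\lambda)\,\tilde d(P,Z)^2+\lambda\,\tilde d(Q,Z)^2-\lambda(1-\lambda)\,\tilde d(P,Q)^2 .
\]
If $Z$ is the point with parameter $\lambda$ on any geodesic from $P$ to $Q$, the right side vanishes, so geodesics are unique. The right side is also the squared distance between the corresponding points of a Euclidean comparison triangle. This is the ${\rm CAT}(0)$ condition \cite[Proposition II.1.7]{BH}.
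\end{proof}

\section{$C^{1,1}$ regularity of geodesics}\label{sec:c11}

Let $u=u^\ve$. In this section $\nabla$ is the Levi-Civita connection of the Riemannian metric $g$ of $X$, and $C$ denotes constants independent of $\ve$. In view of Theorem~\ref{thm:CY}, it suffices to prove $|\nabla^2u|\leq C$.

\subsection{Some properties of the linearized operator}
Fix $(x_0,t_0)\in X\times(0,1)$. Take holomorphic normal coordinates $z_1,\dots,z_n$ at $x_0$, and normalize $g$ so that the underlying real coordinates $x^1,\dots,x^{2n}$ are orthonormal there. Since $X$ is compact, we may assume that the derivatives of $g$ and $\alpha$ in these coordinates are bounded independently of $x_0$. Replace $z_0$ by $\sqrt{\kappa(t_0)}\,z_0$, so that the matrix $\hat g$ of $\hat\omega$ is the identity at $(x_0,t_0)$. Subscripts on $u$ denote partial derivatives, with $a,b$ referring to the real coordinates on $X$.

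Let $H$ be the matrix of $\hat\alpha_u$ at $(x_0,t_0)$, and set
\[
F=(I+H^2)^{-1},\qquad Lf=\tr\big(F\,(f_{j\bar k})_{j,k=0}^n\big),\qquad |\xi|_F^2=\xi^*F\xi .
\]
The operator $L$ has constant coefficients, and both $F$ and $FH$ have operator norm at most $1$. We identify $Df$ with the column vector $(f_0,\dots,f_n)$.

\begin{lemma}\label{lem:L}
At $(x_0,t_0)$ the following hold.
\begin{enumerate}
\item[(i)] $|Lu_a|\leq C$, and $Lu_{VV}\geq-C$ for each constant unit vector $V=\sum V^a\de_a$.
\item[(ii)] If $\xi\in\mathbb C^{n+1}$ and $\xi_0=0$, then $|\xi|\leq C|\xi|_F$.
\item[(iii)] $|\nabla^2u|^2\leq C+C\sum_a|Du_a|_F^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $A(x)$ be the matrix $\hat g^{-1/2}\hat\alpha_u\hat g^{-1/2}$ at $(x,t_0)$. Then $A(x_0)=H$ and $\Theta(A(x))=\hat\theta$. By Lemma~\ref{lem:yuan}, $\Theta\geq\hat\theta$ on the segment from $H$ to $A(x)$, and so $\tr(F(A(x)-H))\geq0$. Thus the function
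\[
\tr(FA(x))=Lu+\tr(F\alpha)-\tr\big(FH(\hat g-I)\big)+O(|x-x_0|^3)
\]
has a minimum at $x_0$. There its first derivatives vanish and its second derivative along $V$ is non-negative. The second and third terms on the right have bounded derivatives in $x$, which proves (i).

(ii) By Lemma~\ref{lem:basic} (i), $B=H+KI$ is positive and $B^{-2}\leq F$. We may take $|\xi|=1$. Since $\xi_0=0$, the bound for $\de\dbar u$ gives $\xi^*B\xi\leq C$. By the Cauchy-Schwarz inequality,
\[
1\leq(\xi^*B\xi)(\xi^*B^{-1}\xi)\leq C|B^{-1}\xi|\leq C|\xi|_F .
\]

(iii) Fix $k\in\{1,\dots,n\}$. The function $u_0=\dot u/\sqrt{\kappa(t_0)}$ is real, so at our point $u_{0k}=c\,u_{0\bar k}$ for some complex number $c$ with $|c|=1$. Then (ii) applies to $\xi=Du_k-c\,Du_{\bar k}$, and gives
\[
\sum_{j=1}^n|u_{jk}-c\,u_{j\bar k}|^2\leq C|\xi|_F^2\leq C\sum_a|Du_a|_F^2 .
\]
As $|u_{j\bar k}|\leq C$ for $j,k\geq1$, this proves (iii).
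\end{proof}

\subsection{Proof of Theorem \ref{thm:c11}}
Let $(x_0,t_0,V)$ maximize
\[
\nabla^2u(V,V)+|\nabla u|^2
\]
over $t\in[0,1]$ and unit tangent vectors $V$ of $X$. The gradient of $u$ and the trace of $\nabla^2u$ are bounded, so it is enough to bound $\nabla^2u$ at $(x_0,t_0)$. If $t_0\in\{0,1\}$, it is the Hessian of an endpoint. Otherwise use the coordinates above and extend $V$ with constant coefficients. The function
\[
W=\frac{\nabla^2u(V,V)}{g(V,V)}+|\nabla u|^2=p\,u_{VV}+\sum_aq^au_a+\sum_{a,b}g^{ab}u_au_b
\]
has a local maximum at $(x_0,t_0)$. Here $p=g(V,V)^{-1}$, and the $q^a$ come from the Christoffel symbols of $g$. The coefficients $p,q^a,g^{ab}$ depend only on $x$ and have bounded derivatives. At $x_0$ we have $p=1$, $q^a=0$, $g^{ab}=\delta^{ab}$ and $dp=dg^{ab}=0$. The product rule and Lemma~\ref{lem:L} (i) therefore give
\[
\begin{aligned}
0\geq LW&\geq Lu_{VV}+2\sum_a\Big(u_aLu_a+|Du_a|_F^2-|Dq^a|_F|Du_a|_F\Big)-C(1+|u_{VV}|)\\
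&\geq\sum_a|Du_a|_F^2-C(1+|\nabla^2u|).
\end{aligned}
\]
By Lemma~\ref{lem:L} (iii), $|\nabla^2u|^2\leq C(1+|\nabla^2u|)$ at $(x_0,t_0)$, which is the required bound. All second derivatives of $u^\ve$ on $X\times[0,1]$ are thus bounded independently of $\ve$, and the limit $u^0$ is $C^{1,1}$. \qed

\end{document}
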